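\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\w}{\widetilde}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Chebotarev invariant]{The Chebotarev invariant for soluble permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elements $g_1,\dots,g_t$ of a finite group $G$ generate it invariably if they still generate it when each is replaced by an arbitrary conjugate. The Chebotarev invariant $C(G)$ is the mean number of random elements needed to achieve this. We prove that $C(G)\le n^{1+o(1)}$ for every soluble permutation group $G$ of degree $n$. The exponent $1$ is best possible, whereas the known estimates in terms of $|G|$ give only a bound exponential in $n$. It follows that in every nontrivial transitive action of $G$, however large its degree, the proportion of derangements is at least $n^{-1-o(1)}$. The main step is a substitute for Frobenius reciprocity which is valid for all composition factors of a modular permutation module.
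\end{abstract}

\maketitle

\section{Introduction}

This paper is about the \textit{invariable generation} of permutation groups by random elements. Following Dixon \cite{Dix92}, elements $g_1,\dots,g_t$ of a finite group $G$ are said to \textit{invariably generate} $G$ if no proper subgroup of $G$ contains a conjugate of each of them. The notion comes from Galois theory. Reducing a polynomial modulo primes produces Frobenius elements of its Galois group, which are equidistributed by Chebotarev's theorem but are known only up to conjugacy. In that setting the size of the problem is measured by the degree of the polynomial, and the order of the group may be far larger. This leads to the following question:
{\sl how many random elements does it take to invariably generate a permutation group of degree $n$?}

To make this precise, let $g_1,g_2,\dots$ be independent and uniformly distributed elements of a nontrivial finite group $G$. We write
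\begin{enumerate}
\item $e_1(G)$ for the expectation of the least $t$ such that $g_1,\dots,g_t$ generate $G$;
\item $C(G)$ for the expectation of the least $t$ such that $g_1,\dots,g_t$ invariably generate $G$.
\end{enumerate}
The second quantity is the \textit{Chebotarev invariant} of Kowalski and Zywina \cite{KZ}.

The growth of $C(G)$ in terms of $|G|$ is well understood. Kowalski and Zywina showed that $C(\AGL_1(q))\sim q$, and asked whether $C(G)=O(\sqrt{|G|})$ in general. After work of Kantor, Lubotzky and Shalev \cite{KLS}, this was proved by Lucchini \cite{Luc}. For soluble groups, Lucchini and Tracey \cite{LT} obtained the sharp inequality $C(G)\le\frac53\sqrt{|G|}$. At the other extreme, Anzanello, Lucchini and Tracey \cite{ALT} proved that $C(G)$ is bounded on the nonabelian simple groups, and that on their direct products it is at most logarithmic in the number of factors.

In terms of the degree $n$, the two neighbouring invariants are known to be at most linear. Lucchini and Moscatiello \cite{LM} proved that $e_1(G)\le n/2+O(1)$. Detomi and Lucchini \cite{DLperm} proved that $G$ has an invariable generating set of size at most $n/2+O(1)$, and Tracey \cite{Tra} reduced this to $O(n/\sqrt{\log n})$ for transitive groups. Neither result bounds $C(G)$, since the elements required for invariable generation can be very rare. For soluble groups of degree $n$, the inequality of \cite{LT} gives a bound on $C(G)$ which is exponential in $n$, and we have not found a better one in print. We will show that the true order of growth is $n^{1+o(1)}$.

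The elements one has to wait for are those with nonzero fixed vectors on the chief factors of $G$, and we will see that these chief factors all occur in a permutation module of small degree. Most of our work therefore concerns permutation modules. Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and modules are finite-dimensional. For a finite group $H$, a $kH$-module $V$ and a positive integer $\mu$, set
$$\rho(H,V,\mu):=\frac1{|H|}\sum_{h\in H}\min\left\{1,\frac{\dim C_V(h)}{\mu}\right\}.$$
In particular, $\rho(H,V,1)$ is the proportion of elements of $H$ with eigenvalue $1$ on $V$.

\begin{theorem}\label{mainrho}
For every $\epsilon>0$ there is a constant $c_\epsilon>0$ with the following property. Let $H$ be a finite soluble group acting on a set $\Omega$ of size $m$, and let $V$ be a composition factor of the permutation module $k\Omega$, of multiplicity at least $\mu$. Then
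$$\rho(H,V,\mu)\ge c_\epsilon m^{-1-\epsilon}.$$
\end{theorem}

If $p$ does not divide $|H|$ and $H$ is transitive, then a point stabiliser fixes a $\mu$-dimensional subspace of $V$ pointwise by Frobenius reciprocity, and so $\rho(H,V,\mu)\ge1/m$. If $p$ divides $|H|$, this argument reaches only the submodules and quotients of $k\Omega$. On other composition factors a point stabiliser can act without any nonzero fixed vectors (see Section \ref{examples}).

Our main result is the following. Here $\mathbb P_I(G,t)$ is the probability that $g_1,\dots,g_t$ invariably generate $G$.

\begin{theorem}\label{mainC}
For every $\epsilon>0$ there is a constant $\gamma_\epsilon$ such that every nontrivial soluble permutation group $G$ of degree $n$ satisfies
$$C(G)\le\gamma_\epsilon n^{1+\epsilon}.$$
Moreover, $1-\mathbb P_I(G,t)\le 4n\exp\bigl(-t/(\gamma_\epsilon n^{1+\epsilon})\bigr)$ for all $t\ge 0$.
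\end{theorem}

No transitivity is assumed. We will see in Section \ref{examples} that the exponent $1$ cannot be lowered in either theorem.

For a subgroup $M$ of $G$, let $\w M$ be the union of its conjugates. Then $G\setminus\w M$ is the set of derangements on the cosets of $M$. If $M$ is proper, the mean waiting time for an element of this set is at most $C(G)$. Theorem \ref{mainC} therefore has the following consequence.

\begin{corollary}\label{der}
If $G$ is a soluble permutation group of degree $n$ and $M$ is any proper subgroup of $G$, then
$$1-\frac{|\w M|}{|G|}\ge\frac1{\gamma_\epsilon n^{1+\epsilon}}.$$
\end{corollary}

The classical lower bound $1/|G:M|$ of Cameron and Cohen \cite{CC}, and its recent strengthening by Garzoni \cite{Gar}, depend on the index of $M$. This index can be exponential in $n$, even when $M$ is maximal. In arithmetic terms, let $K\ne\mathbb Q$ be any subfield of the splitting field of a rational polynomial of degree $n$ which is soluble by radicals. Then the rational primes with no prime of degree one above them in $K$ have density at least $n^{-1-o(1)}$.

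Section \ref{secrho} contains the proof of Theorem \ref{mainrho}. Besides Clifford theory and the structure of soluble linear groups, it uses a bound of Bhowmick, Dvir and Lovett \cite{BDL} on matching vector families. That bound rests on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}. Theorem \ref{mainC} is deduced in Section \ref{secC}, and the last section gives the examples. We do not treat insoluble groups, and we do not know whether the $\epsilon$ can be removed.

The symbol $\log$ denotes the logarithm to the base $2$. We write $f\ll g$, or $g\gg f$, if $f\le cg$ for a constant $c$ depending only on $\epsilon$.

\section{A lower bound for $\rho(H,V,\mu)$}\label{secrho}

Our strategy is to reduce Theorem \ref{mainrho} to the case where $V$ is faithful and all abelian normal subgroups of $H$ are cyclic. In that case we will find a large subgroup of $H$ which is a product of three commuting subgroups. One is nilpotent of class at most two, one has bounded exponent modulo its centre, and one is metabelian.

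\subsection{Soluble linear groups}

A soluble permutation group of degree $t$ has order at most $3^t$ by \cite{Dix67}, and at most $t^4$ if it is primitive by \cite{Pal,Wol}. We will use these bounds freely. The next lemma is a form of Suprunenko's description of primitive soluble linear groups (see \cite[Chapter I]{MW}), and we include the short proof.

\begin{lemma}\label{structure}
Let $H$ be a finite soluble group whose abelian normal subgroups are all cyclic, and let $V$ be a faithful irreducible $kH$-module. Let $Z$ be a maximal abelian normal subgroup of $H$, let $L=C_H(Z)$, let $F$ be the Fitting subgroup of $L$, and let $W=F/Z$.
\begin{enumerate}
\item[\upshape(i)] $F$ is a $p'$-group, $C_L(F)=Z$, and every character of $Z$ occurring in $V$ is faithful.
\item[\upshape(ii)] $W$ is abelian of squarefree exponent, and commutation induces a nondegenerate alternating form $W\times W\to Z$. As an $H$-module, $W$ is completely reducible, and its irreducible submodules are nondegenerate.
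\item[\upshape(iii)] $|W|\le(\dim V)^2$ and $|L:Z|\le|W||\aut(W)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nontrivial normal subgroup of $H$ has no nonzero fixed vector in $V$. Hence $O_p(H)=1$, and the characters of $Z$ in $V$ are faithful. By the maximality of $Z$, every abelian normal subgroup of $H$ which lies in $L$ lies in $Z$. As $L$ is soluble, $C_L(F)=Z(F)=Z$.

If $F$ had class $c\ge3$, then $\gamma_{c-1}(F)$ would be abelian and not central. So $W$ is abelian, and it has no nonzero totally isotropic $H$-submodule. If a Sylow $r$-subgroup of $W$ had exponent $r^a$ with $a\ge2$, its $r^{a-1}$-th powers would form such a submodule. Likewise, the radical of an irreducible submodule is zero, so the submodule is complemented by its orthogonal complement. This proves (ii).

An irreducible $kF$-module on which $Z$ is faithful has dimension $|W|^{1/2}$. Finally, $C_L(W)/Z$ embeds in $\Hom(W,Z)$, which has order $|W|$.
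\end{proof}

Suppose that a group acts completely reducibly on a finite abelian group $W$ with a nondegenerate alternating form, and preserves orthogonality. Then $W$ is an orthogonal direct sum of nondegenerate submodules, each of which is either irreducible or the sum of two totally isotropic irreducible submodules of equal order. Indeed, we may split off a nondegenerate irreducible submodule if there is one. Otherwise we split off the sum of an irreducible submodule $U$ and a complement to $U^\perp$. We call the result a \textit{standard decomposition} of $W$.

\begin{lemma}\label{cyclicorsmall}
For every $\epsilon>0$ there is an integer $b$ with the following property. If a finite soluble group $X$ acts completely reducibly on a finite abelian group $W$, then $X$ has a normal subgroup $X_1\ge C_X(W)$ of index at most $|W|^\epsilon$ such that, for every irreducible $X_1$-submodule $U$ of $W$, either $|U|\le b$ or $X_1$ induces a cyclic group on $U$.
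\end{lemma}

\begin{proof}
Intersecting the subgroups obtained for the irreducible summands, we may assume that $W$ is irreducible and faithful. Write $W=W_1\oplus\dots\oplus W_t$, where $X$ permutes the $W_i$ transitively and the stabiliser of $W_1$ induces a primitive irreducible linear group $P$ on it. Let $a$ be the dimension of $W_1$ over its prime field.

An abelian normal subgroup of $P$ spans a field of degree at most $a$. Hence it is cyclic, and its centraliser has index at most $a$. Apply Lemma \ref{structure} to an absolutely irreducible constituent of $W_1$. It shows that $P$ has a cyclic normal subgroup $Z$ with $|P:Z|\le a^{3+4\log a}$. Since $a\le\log|W_1|$, there is $b_0=b_0(\epsilon)$ such that $3|P:Z|\le|W_1|^\epsilon$ whenever $|W_1|>b_0$. In that case, let $X_1$ consist of the elements which fix every $W_i$ and act on it through the corresponding conjugate of $Z$. This is an abelian normal subgroup of index at most $3^t|P:Z|^t\le|W|^\epsilon$, as required.

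Now assume that $|W_1|\le b_0$. Choose $b_1\ge1$ such that $3u^4\le2^{\epsilon u}$ for all $u>b_1$. If $t\le b_1$, take $X_1=X$. Otherwise, consider a maximal chain of block systems for the action of $X$ on the $W_i$. It contains two consecutive systems whose blocks have sizes $u'\le b_1$ and $u>b_1$. Let $X_1$ be the kernel of the action on the blocks of size $u'$. Then $X/X_1$ embeds in the wreath product of a soluble primitive group of degree $u/u'$ with a soluble group of degree $t/u$. So
$$|X:X_1|\le(3u^4)^{t/u}\le2^{\epsilon t}\le|W|^\epsilon.$$
With either choice of $X_1$, its irreducible submodules have order at most $b_0^{b_1}$.
\end{proof}

\subsection{Groups of bounded exponent modulo the centre}

In this subsection no permutation action is involved. We first show that, after passing to a subgroup of small index, a primitive module is a tensor product of bounded pieces.

\begin{lemma}\label{tensor}
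For every positive integer $b$ there is an integer $b'$ with the following property. Let $D$ be a primitive irreducible subgroup of $\GL(Y)$ containing $k^*$, such that $D/k^*$ is finite and soluble of exponent dividing $b$. Then there are a subgroup $D_1\ge k^*$ of index at most $(\dim Y)^{1/2}$ and a decomposition $Y=Y_1\otimes\dots\otimes Y_t$, with $t\ge0$ and $2\le\dim Y_i\le b'$, such that
$$D_1\le\GL(Y_1)\otimes\dots\otimes\GL(Y_t)$$
and the image of $D_1$ in each $\PGL(Y_i)$ has order at most $b'$.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$, taking $t=0$ and $D_1=k^*$ when $\dim Y=1$. Otherwise, let $W=R/k^*$ be a minimal normal subgroup of $D/k^*$. It is an elementary abelian $r$-group with $r\le b$. By primitivity, $Y$ is a homogeneous $R$-module. So $Y=Y'\otimes Y''$, where $R$ spans $\End(Y')\otimes1$. It follows that $Z(R)=k^*$, that commutation is a nondegenerate form on $W$, and that $|W|=(\dim Y')^2$. Also $D\le\GL(Y')\otimes\GL(Y'')$. The group induced on $Y''$ is again irreducible and primitive, so induction provides a suitable decomposition of $Y''$ for a subgroup of index at most $(\dim Y'')^{1/2}$.

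Apply Lemma \ref{cyclicorsmall} with $\epsilon=1/4$ to the action of $D/k^*$ on $W$. This gives a subgroup $X_1$ of index at most $(\dim Y')^{1/2}$. An irreducible $\FF_r$-module for a cyclic group of order at most $b$ has order at most $b^b$. So the summands $U_i$ of a standard decomposition of $W$ under $X_1$ have order bounded in terms of $b$.

The preimages of the $U_i$ in $R$ span commuting full matrix algebras of dimensions $|U_i|$, and these algebras generate $\End(Y')$. They define a tensor decomposition of $Y'$ whose factors are preserved by $X_1$. The projective group induced on the $i$-th factor has order at most $|U_i||\aut(U_i)|$. We take $D_1$ to be the intersection of the preimages in $D$ of the two subgroups found.
\end{proof}

An eigenvalue of a tensor product is a product of eigenvalues of the factors. So we need to know that a sum of functions of the separate coordinates vanishes reasonably often on an arbitrary subgroup of a direct product. We will deduce this from the following result. Bhowmick, Dvir and Lovett proved it assuming the polynomial Freiman--Ruzsa conjecture over $\ZZ/a\ZZ$, and that conjecture is established in \cite{GGMT}.

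\begin{theorem}[{\cite{BDL,GGMT}}]\label{MV}
For every integer $a\ge2$ there is a constant $\beta_a$ with the following property. Let $N\ge2$, and let $u_1,\dots,u_s,v_1,\dots,v_s\in(\ZZ/a\ZZ)^N$ be such that the standard inner product $\langle u_i,v_j\rangle$ is zero if and only if $i=j$. Then $s\le2^{\beta_aN/\log N}$.
\end{theorem}

\begin{lemma}\label{zerosum}
For every integer $a\ge2$ there is $c(a)>0$ with the following property. Let $X$ be a subgroup of $\Gamma_1\times\dots\times\Gamma_t$, where $t\ge1$ and each $\Gamma_i$ is a group of order at most $a$. Let $f_i:\Gamma_i\to\ZZ/a\ZZ$ be functions with $f_i(1)=0$. Then the set
$$S=\{(x_1,\dots,x_t)\in X\mid f_1(x_1)+\dots+f_t(x_t)=0\}$$
has at least $c(a)2^{-t/2}|X|$ elements.
\end{lemma}

\begin{proof}
Let $T\subseteq X$ be maximal subject to $x^{-1}y\notin S$ for all distinct $x,y\in T$. Since $1\in S$, maximality gives $X=TS\cup TS^{-1}$. Thus $|S|\ge|X|/(2|T|)$.

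For $x\in T$, define vectors $u(x)$ and $v(x)$ with coordinates indexed by the pairs $(i,\gamma)$, where $\gamma\in\Gamma_i$. The $(i,\gamma)$-coordinate of $u(x)$ is $f_i(x_i^{-1}\gamma)$. That of $v(x)$ is $1$ if $x_i=\gamma$, and $0$ otherwise. For $x,y\in T$ we have $\langle u(x),v(y)\rangle=\sum_if_i(x_i^{-1}y_i)$, which is zero precisely when $x=y$. Theorem \ref{MV}, with $N=at$, now shows that $|T|2^{-t/2}$ is bounded in terms of $a$.
\end{proof}

\begin{proposition}\label{boundedexp}
For every positive integer $b$ there is $c'(b)>0$ with the following property. Let $D$ be a finite soluble group with a central subgroup $Z_1$ such that the exponent of $D/Z_1$ divides $b$. Let $Y$ be an irreducible $kD$-module of dimension $d$. Then at least $c'(b)|D:Z_1|/d$ cosets of $Z_1$ contain an element with a nonzero fixed vector in $Y$.
\end{proposition}

\begin{proof}
The module $Y$ is induced from a primitive irreducible module $Y'$ for a subgroup $D'\ge Z_1$, and $|D':Z_1|/\dim Y'=|D:Z_1|/d$. So we may assume that $Y$ is primitive. Let $\Lambda\le k^*$ be the group of scalars by which $Z_1$ acts. We must count the cosets whose elements have an eigenvalue in $\Lambda$.

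Lemma \ref{tensor} gives $b'$, a decomposition $Y=Y_1\otimes\dots\otimes Y_t$ with $2^t\le d$, and a subgroup $D_1\ge Z_1$ of $D$, of index at most $d^{1/2}$, which preserves the factors. Let $\Gamma_i\le\SL(Y_i)$ be the preimage of the projective group induced by $D_1$ on $Y_i$, so that $|\Gamma_i|\le b'^2$. Put $a=2b\cdot(b'^2)!$ and
$$\Gamma_0=\{\alpha\in k^*\mid\alpha^a\in\Lambda\}/\Lambda.$$
This is a cyclic group of order dividing $a$.

An element of $D_1$ acts on $Y$ as $\alpha\,x_1\otimes\dots\otimes x_t$ with $x_i\in\Gamma_i$, and taking $a$-th powers shows that $\alpha^a\in\Lambda$. The tuples $(\alpha\Lambda,x_1,\dots,x_t)$ arising in this way form a subgroup $X$ of $\Gamma_0\times\dots\times\Gamma_t$. Both $X$ and $D_1/Z_1$ map homomorphically onto the image of $D_1$ in $\GL(Y)/\Lambda$.

Let $f_0$ be the identity map of $\Gamma_0$. For $i\ge1$ and $x\in\Gamma_i$, let $f_i(x)\in\Gamma_0$ be the class of some eigenvalue of $x$. If $f_0(\alpha\Lambda)f_1(x_1)\cdots f_t(x_t)=1$, then $\alpha\,x_1\otimes\dots\otimes x_t$ has an eigenvalue in $\Lambda$. By Lemma \ref{zerosum}, the required cosets make up a proportion at least $c(a)(2d)^{-1/2}$ of $D_1/Z_1$. The result follows, since $|D:D_1|\le d^{1/2}$.
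\end{proof}

\subsection{Groups whose abelian normal subgroups are cyclic}

\begin{proposition}\label{quasi}
Theorem \ref{mainrho} holds under the additional assumptions that $V$ is faithful and that every abelian normal subgroup of $H$ is cyclic.
\end{proposition}

\begin{proof}
It suffices to show that $\rho(H,V,\mu)\gg m^{-1-5\epsilon}$. Let $Z$, $L$, $F$ and $W$ be as in Lemma \ref{structure}, and fix a character $\lambda$ of $Z$ occurring in $V$. For a $kZ$-module $T$, let $T_\lambda$ be its $\lambda$-eigenspace. The functor $T\mapsto T_\lambda$ is exact. Since $\lambda$ is faithful, $\dim(k\Delta)_\lambda$ is the number of regular orbits of $Z$ on $\Delta$, for any $Z$-set $\Delta$. Hence
\begin{equation}\label{dimcount}
\mu\dim V_\lambda\le\dim(k\Omega)_\lambda\le m/|Z|.
\end{equation}
In particular $|Z|\le m$. We also have $|W|\le m^2$. Let $w$ be one more than the number of prime divisors of $|Z|$. Then $\aut(Z)$ is abelian and all its sections are generated by $w$ elements. Moreover, $c^w\ll m^\epsilon$ for any constant $c$ depending only on $\epsilon$.

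\medskip
\emph{Step 1: three commuting subgroups $E$, $D$ and $M$.}
Apply Lemma \ref{cyclicorsmall} to the action of $H$ on $W$. We obtain $b$, which we may take to be at least $2^{1/\epsilon}$, and a normal subgroup $H_1\ge F$ of index at most $m^{2\epsilon}$. Let $W_0$ be the sum of the irreducible $H_1$-submodules of order at most $b$, and let $W_1$ be the sum of the others. Both are $H$-invariant. Two irreducible submodules which are not orthogonal have the same order, so $W$ is the orthogonal direct sum of $W_0$ and $W_1$.

For $i=0,1$, let $F_i$ be the preimage of $W_i$ in $F$, let $s_i$ be the exponent of $W_i$, and put $s_i'=s_i\gcd(2,s_i)$. The map $x\mapsto x^{s_i'}$ is a homomorphism from $F_i$ to $Z$, and its kernel $E_i$ is normal in $H$. Now $F_i/E_iZ$ is a cyclic quotient of the $H$-module $W_i$, while no irreducible summand of $W_i$ is a cyclic group, by Lemma \ref{structure}(ii). So $F_i=E_iZ$. It follows that $Z(E_i)=E_i\cap Z$ has order $s_i$ or $s_i'$, and that $E_i/Z(E_i)\cong W_i$.

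Write $E=E_1$, $s=s_1$ and $|W_1|=e^2$. The nontrivial Sylow subgroups of $E$ of odd order are extraspecial of prime exponent. Its Sylow $2$-subgroup is trivial, extraspecial, or the central product of an extraspecial group with $C_4$.

Let $H_2=C_{H_1}(E)$. We bound the index of $EH_2$. The centraliser of $Z(E)$ in $H_1$ has index at most $|\aut(Z(E))|\le s$, and it acts on $W_1$ by isometries. We claim that it induces at most $|U|^{1/2}+1$ isometries on each summand $U$ of a standard decomposition of $W_1$ under $H_1$.

Recall that $H_1$ induces a cyclic group on each irreducible submodule of $W_1$. If $U$ is the sum of two totally isotropic irreducible submodules, an isometry is determined by its action on one of them, and the claim follows. If $U$ is irreducible, the image of $H_1$ spans a field of order $|U|$ in $\End(U)$. The adjoint of $h\in H_1$ is a scalar multiple of $h^{-1}$, so taking adjoints is an automorphism $*$ of this field, of order at most $2$. The equation $xx^*=1$ has at most $|U|^{1/2}+1$ solutions, which proves the claim.

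There are at most $\log|W|/\log b\le2\epsilon\log m$ summands, so $C_{H_1}(Z(E))$ induces a group of order at most $em^{2\epsilon}$ on $W_1$. An automorphism of $E$ which is trivial on $Z(E)$ and on $W_1$ is inner, because $|\Hom(W_1,Z(E))|=|W_1|$. We conclude that
\begin{equation}\label{indexE}
|H:EH_2|\le se\,m^{4\epsilon}.
\end{equation}

Next, set
$$M=C_{H_2}(E_0),\qquad L_2=L\cap H_2,\qquad D=C_{L_2}(M),\qquad Z_1=D\cap M.$$
Since $F=E_0EZ$, Lemma \ref{structure}(i) gives $C_M(Z)=M\cap L=Z$. Thus $M/Z$ embeds in $\aut(Z)$, and $Z_1$ is a central subgroup of $D$ contained in $Z$.

The irreducible $H_1$-submodules of $W_0$ and the group $Z(E_0)$ have order bounded in terms of $b$. So a bounded power of any element of $H_2$ acts trivially on $W_0$ and on $Z(E_0)$, and a further bounded power centralises $E_0$. Hence the exponent of $H_2/M$ divides an integer $b_1$ depending only on $\epsilon$. The same is then true of $L_2/Z$ and of $D/Z_1$. Also $H_2/ML_2$ is a section of $\aut(Z)$, so its order is at most $b_1^w$.

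Let $y_1,\dots,y_w$ generate $M$ modulo $Z$. As $[M,L_2]\le M\cap L=Z$, the map $x\mapsto([y_1,x],\dots,[y_w,x])$ is a homomorphism from $L_2$ to the direct product of $w$ copies of $Z$, and its kernel is $D$. So $L_2/DZ$ is abelian and generated by $w$ elements, and its order is at most $b_1^w$. Therefore $|H_2:DM|\le b_1^{2w}$.

The subgroups $E$, $D$ and $M$ commute in pairs. Since $E\cap H_2=Z(E)$, we have $|EH_2|=e^2|H_2|$, and \eqref{indexE} yields
\begin{equation}\label{orderH}
|H|\le se^3m^{4\epsilon}b_1^{2w}\,|D:Z_1|\,|M|.
\end{equation}

\medskip
\emph{Step 2: a large subgroup of $M$ which meets $Z$ trivially.}
Let $Y$ be an irreducible $D$-submodule of $V_\lambda$, and let $d=\dim Y$. By the structure of its Sylow subgroups, $E$ has an abelian subgroup $A$ with $A\cap Z=1$ and $|A|\ge e/2$. By nondegeneracy, every character of $A$ has the form $a\mapsto\lambda([a,x])$ for some $x\in E$. So, for any $kH$-module $T$, the group $E$ permutes the $|A|$ eigenspaces of $A$ on $T_\lambda$ transitively. As $E$ commutes with $D$, the $D$-module $T_\lambda$ is a direct sum of $|A|$ copies of $C_{T_\lambda}(A)$.

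Taking $T=V$, we find that $\dim V_\lambda\ge|A|d$. So \eqref{dimcount} gives
\begin{equation}\label{first}
ed\,\mu|Z|\le2m.
\end{equation}

Now take $T=k\Omega$. As a $DM$-module, $C_{k\Omega}(A)$ is the permutation module on the set $\Omega/A$ of orbits of $A$. Its $\lambda$-eigenspace has dimension at most $m/(|Z||A|)$, and has $Y$ as a $D$-composition factor. Choose an orbit $\Delta$ of $DM$ on $\Omega/A$ such that $Y$ is a composition factor of $(k\Delta)_\lambda$. The normal subgroup $Z$ of $DM$ has a regular orbit on $\Delta$, so it is semiregular there. Thus
$$|\Delta|=|Z|\dim(k\Delta)_\lambda\le m/|A|\le2m/e.$$

Let $K$ be the stabiliser in $DM$ of a point of $\Delta$, and let $\overline K$ be its image in $DM/DZ\cong M/Z$. The normal subgroup $DZ$ has $|M:Z|/|\overline K|$ orbits on $\Delta$, all of the same size. For one of them the $\lambda$-eigenspace involves $Y$, so this size is at least $d|Z|$. Hence $|\Delta|\ge d|M|/|\overline K|$.

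Put $K_0=K\cap M$, so that $K_0\cap Z=1$. The $b_1$-th power of every element of $K$ lies in $K_0$, and $\overline K$ is abelian and generated by $w$ elements. So $|K_0|\ge|\overline K|/b_1^w$. Combining these inequalities, we obtain
\begin{equation}\label{second}
ed\,|M:K_0|\le2b_1^wm.
\end{equation}

\medskip
\emph{Step 3: counting elements with fixed vectors.}
Let $\mathcal E$ be the set of $x\in E$ such that, for each prime $r$, the $r$-part of $x$ is either trivial or noncentral of order $r$. The proportion of such elements in a Sylow $r$-subgroup of $E$ is at least $1-r^{-2}$ for odd $r$, and at least $1/8$ for $r=2$ (with equality for $Q_8$). So $|\mathcal E|\ge|E|/10\ge se^2/10$.

If $x\in\mathcal E$ has order $u$, then $x$ is conjugate in $E$ to $xz$ for a central element $z$ of order $u$. On an irreducible $E$-submodule of $V$, the element $z$ acts as a primitive $u$-th root of unity. Hence $x$ has eigenvalue $1$ on every nonzero $E$-submodule of $V$.

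By Proposition \ref{boundedexp}, there is a set $\mathcal D\subseteq D$ with $|\mathcal D|\gg|D:Z_1|/d$ whose elements lie in distinct cosets of $Z_1$ and have nonzero fixed vectors in $Y$.

Let $x\in\mathcal E$, $g\in\mathcal D$ and $y\in K_0$. Then $C_V(g)$ is a nonzero $EM$-module, so $T=C_V(g)\cap C_V(x)$ is a nonzero $M$-module. Since $C_M(Z)=Z$, the group $M/Z$ permutes the nonzero $Z$-eigenspaces of $T$ semiregularly, and so does $K_0$. Therefore
$$\dim C_V(xgy)\ge\dim C_T(K_0)=\frac{\dim T}{|K_0|}\ge\frac{|M:Z|}{|K_0|}=\frac{|M:K_0|}{|Z|}.$$

The products $xgy$ are all distinct. Indeed, if $xgy=x'g'y'$, then $x'^{-1}x\in E\cap H_2\le Z$. It follows that $g'^{-1}g\in D\cap M=Z_1$, so $g=g'$. Then $x'^{-1}x=y'y^{-1}\in Z\cap K_0=1$.

Using \eqref{orderH}, and then \eqref{first} and \eqref{second}, we conclude that
\begin{align*}
\rho(H,V,\mu)&\ge\frac{|\mathcal E||\mathcal D||K_0|}{|H|}\min\left\{1,\frac{|M:K_0|}{\mu|Z|}\right\}\\
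&\gg\frac1{m^{4\epsilon}b_1^{2w}}\min\left\{\frac1{ed\,|M:K_0|},\frac1{ed\,\mu|Z|}\right\}
\gg\frac1{m^{1+4\epsilon}b_1^{3w}}\gg m^{-1-5\epsilon}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{mainrho}}

The following lemma allows us to factor out normal $p$-subgroups.

\begin{lemma}\label{pkernel}
Let $B$ be an abelian normal $p$-subgroup of a finite group $H$, and let $\Omega$ be an $H$-set. Then there is an $H/B$-set $\Omega'$ such that $k\Omega$ and $k\Omega'$ have the same $H$-composition factors, with the same multiplicities.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is transitive, with point stabiliser $K$. Induction from $KB$ to $H$ is exact, and it takes permutation modules on which $B$ is trivial to modules of the same kind. So we may assume that $H=KB$. Let $\Omega'=B/(B\cap K)$, with $H$ acting by conjugation. Then $B$ acts trivially on $\Omega'$, and $\Omega'\cong\Omega$ as $K$-sets. Since $B$ acts trivially on every irreducible $kH$-module, the composition factors of a $kH$-module are determined by its restriction to $K$.
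\end{proof}

We now pass repeatedly to subgroups from which $V$ is induced. Each step loses the index of the subgroup, while the degree of the permutation action may fall by slightly less. To prevent these losses from accumulating, we keep track of only part of $k\Omega$.

\begin{proof}[Proof of Theorem \ref{mainrho}]
Let $Z_0$ be a cyclic normal subgroup of $H$, of squarefree order, which acts faithfully on $V$. It is a $p'$-group. Let $\nu$ be the sum of the dimensions of the eigenspaces of $k\Omega$ for the faithful characters of $Z_0$. We will prove by induction on $|H|$ that
\begin{equation}\label{claim}
\rho(H,V,\mu)\ge c_\epsilon\nu^{-1-\epsilon},
\end{equation}
where $c_\epsilon$ is the constant arising in the last of the three cases below. The theorem is the case $Z_0=1$. Note that only faithful characters of $Z_0$ occur in $V$, since every subgroup of $Z_0$ is normal in $H$.

Suppose first that $V$ is not faithful. Let $B$ be a minimal normal subgroup of $H$ which acts trivially on $V$, so that $B\cap Z_0=1$. If $B$ is a $p$-group, take $\Omega'$ from Lemma \ref{pkernel}. Otherwise $B$ is a $p'$-group and we take $\Omega'=\Omega/B$. Then $k\Omega'\cong C_{k\Omega}(B)$ contains all the composition factors of $k\Omega$ on which $B$ is trivial. In both cases, passing to $H/B$, $Z_0B/B$ and $\Omega'$ preserves $\rho$ and the multiplicity of $V$, and does not increase $\nu$. So \eqref{claim} follows by induction.

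Suppose next that $V$ is faithful and that $H$ has a noncyclic abelian normal subgroup. Then it has one, say $A_0$, which is elementary abelian. As $Z_0$ is a product of normal subgroups of $H$ of prime order, $A=A_0Z_0$ is abelian. It is a $p'$-group of squarefree exponent. Let $B$ be the kernel of a character of $A$ occurring in $V$, and let $U=N_H(B)$. Then $B\ne1$, $B\cap Z_0=1$, and $A/B$ is cyclic of squarefree order.

For a $kH$-module $T$, let $T_{[B]}$ be the sum of the eigenspaces for the characters of $A$ whose kernel is exactly $B$. This defines an exact functor to $k[U/B]$-modules. The module $V$ is the direct sum of the $|H:U|$ subspaces $V_{[B^h]}$, so it is induced from $V_{[B]}$. Thus $V_{[B]}$ is irreducible, and it has multiplicity at least $\mu$ in $(k\Omega)_{[B]}$.

Now $(k\Omega)_{[B]}$ is the sum of the eigenspaces of $k[\Omega/B]$ for the faithful characters of $A/B$. Let $\nu'$ be its dimension. The $|H:U|$ subspaces $(k\Omega)_{[B^h]}$ are independent and involve only faithful characters of $Z_0$, so $|H:U|\nu'\le\nu$. Applying the inductive hypothesis to $U/B$, $A/B$ and $\Omega/B$, we get
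$$\rho(H,V,\mu)\ge\frac{\rho(U/B,V_{[B]},\mu)}{|H:U|}\ge\frac{c_\epsilon}{|H:U|\,\nu'^{1+\epsilon}}\ge c_\epsilon\nu^{-1-\epsilon}.$$

Finally, suppose that $V$ is faithful and that all abelian normal subgroups of $H$ are cyclic. Let $\Omega'$ be the union of the regular orbits of $Z_0$ on $\Omega$, and let $m'=|\Omega'|$. This set is $H$-invariant, and the other orbits afford no faithful character of $Z_0$. So $V$ has multiplicity at least $\mu$ in $k\Omega'$, and $\nu=m'\varphi(|Z_0|)/|Z_0|$, where $\varphi$ is Euler's function. Choose $\eta\in(0,1)$ with $(1+\eta)/(1-\eta)=1+\epsilon$. Since $|Z_0|\le m'$, we have $\nu\gg m'^{1-\eta}$. Proposition \ref{quasi} gives $\rho(H,V,\mu)\gg m'^{-1-\eta}\gg\nu^{-1-\epsilon}$, which completes the proof.
\end{proof}

\section{An upper bound for $C(G)$}\label{secC}

\subsection{Chief factors of soluble permutation groups}

We now show that the chief factors of a soluble permutation group can all be found in a single small permutation module. We need a theorem of Aschbacher and Guralnick.

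\begin{theorem}[{\cite{AG}}]\label{AG}
Let $R$ be a nonzero finite vector space of characteristic $r$, and let $X\le\GL(R)$ with $O_r(X)=1$. Then $|X:X'|<|R|$.
\end{theorem}

\begin{proposition}\label{chief}
Let $G$ be a soluble permutation group of degree $n\ge2$. Then there is a $G$-set $\Delta$ with $|\Delta|\le8n\log n$ and the following property. For every prime $p$ and every irreducible $\FF_pG$-module $V$, the number of factors isomorphic to $V$ in a chief series of $G$ is at most the multiplicity of $V$ as a composition factor of $\FF_p\Delta$.
\end{proposition}

\begin{proof}
First let $P=R\rtimes P_0$ be a soluble primitive group of degree $a=|R|$. A chief series of $P$ has length at most $\log|P|\le4\log a$. Each factor other than $R$ is an abelian quotient of a normal subgroup of the irreducible group $P_0$. By Theorem \ref{AG}, all chief factors of $P$ have order at most $a$.

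On each orbit of $G$, choose a maximal chain of block systems running from the whole orbit down to the singletons. Let $\mathcal B_1,\dots,\mathcal B_u$ be the systems in these chains whose blocks are not singletons, listed so that on each orbit the coarser ones come first. A block $B\in\mathcal B_j$ is the union of $a_j\ge2$ blocks of the next system in its chain, and its stabiliser $G_B$ induces a primitive group $P_B$ on these. We have $\sum_j|\mathcal B_j|(a_j-1)<n$, so $\sum_j|\mathcal B_j|a_j\le2n$.

Let $G_j$ be the normal subgroup of $G$ consisting of the elements which, for all $i\le j$, fix each of the $a_i$ sub-blocks of each block in $\mathcal B_i$. Then $G_0=G$ and $G_u=1$. Moreover, $G_{j-1}/G_j$ embeds $G$-equivariantly in $\prod_{B\in\mathcal B_j}P_B$.

Fix $B\in\mathcal B_j$ and a chief series of $P_B$. Transporting this series to the other blocks gives a $G$-invariant series of the product. Its factors are the modules $\Ind_{G_B}^GX$, where $X$ runs over the factors of the chosen series. If $X$ is a $p$-group, it is a quotient of the permutation $\FF_pG_B$-module on the set $X$. So $\Ind_{G_B}^GX$ is a quotient of the permutation module on a $G$-set of size $|\mathcal B_j||X|\le|\mathcal B_j|a_j$.

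Let $\Delta$ be the disjoint union of these $G$-sets, over all $j$ and $X$. Then $|\Delta|\le8n\log n$. The group $G$ has a normal series whose factors are submodules of the respective modules $\Ind_{G_B}^GX$, and the result follows from the Jordan--H\"older theorem.
\end{proof}

\subsection{Proof of Theorem \ref{mainC}}

The link between invariable generation and fixed spaces on chief factors, which we use below, is due to Detomi and Lucchini \cite{DLcop}. It was applied to the Chebotarev invariant in \cite{Luc,LT}.

\begin{proof}[Proof of Theorem \ref{mainC}]
The elements $g_1,\dots,g_t$ fail to invariably generate $G$ precisely when they all lie in $\w M$ for some maximal subgroup $M$. If $K$ is the core of $M$, then $G/K\cong V\rtimes(G/C_G(V))$ acts on the cosets of $M$ as an affine group, where $V=C_G(V)/K$ is a chief factor of $G$. We say that $M$ has \textit{type} $V$. Up to isomorphism of modules, there are at most $\log|G|\le2n$ types.

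Fix a type $V$, of characteristic $p$. Let $\FF=\End_G(V)$ and $q=|\FF|$, and let $\mu\ge1$ be the number of factors isomorphic to $V$ in a chief series of $G$. If $\Hom_G(C_G(V),V)$ has dimension $j$ over $\FF$, then $C_G(V)$ maps onto $V^j$, and so $j\le\mu$. The core of a maximal subgroup of type $V$ is the kernel of one of these homomorphisms. In a soluble group, maximal subgroups with the same core are conjugate. Hence there are at most $q^\mu$ conjugacy classes of maximal subgroups of type $V$.

Let $M$ be one of these subgroups. An affine map of $V$ with linear part $h$ has a fixed point if and only if its translation part lies in $[V,h]$. So, given the cosets $g_iC_G(V)$, the probability that all the $g_i$ lie in $\w M$ is $q^{-\sum_i\dim_\FF C_V(g_i)}$. Put
$$X_i=\min\{1,\dim_\FF C_V(g_i)/\mu\},\qquad\Sigma=X_1+\dots+X_t.$$
The conditional probability that all the $g_i$ lie in $\w M$ for some $M$ of type $V$ is then at most
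$$\min\{1,q^{\mu(1-\Sigma)}\}\le2^{1-\Sigma}.$$

Let $k$ be an algebraic closure of $\FF$, and let $\Delta$ be as in Proposition \ref{chief}. Then $V\otimes_\FF k$ is irreducible and has multiplicity at least $\mu$ in $k\Delta$. Theorem \ref{mainrho}, applied with $\epsilon/2$, gives
$$\mathbb E(X_i)=\rho(G,V\otimes_\FF k,\mu)\ge\rho_0:=c_{\epsilon/2}(8n\log n)^{-1-\epsilon/2}.$$
The $X_i$ are independent, and $2^{-x}\le1-x/2$ for $0\le x\le1$. Hence $\mathbb E(2^{1-\Sigma})\le2(1-\rho_0/2)^t$. Summing over the types, we obtain
$$1-\mathbb P_I(G,t)\le4n\exp(-\rho_0t/2).$$
This gives the second assertion. Finally,
$$C(G)=\sum_{t\ge0}(1-\mathbb P_I(G,t))\le\sum_{t\ge0}\min\{1,4n\exp(-\rho_0t/2)\}\ll\frac{\log n}{\rho_0}\ll n^{1+\epsilon}.\qedhere$$
\end{proof}

\section{Affine groups and wreath products}\label{examples}

We finish by showing that the exponent in our results is best possible.

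Let $q$ be an odd prime, and let $G=\AGL_1(q)$ act on $\Omega=\FF_q$, as in \cite{KZ}. The derangements are the nontrivial translations, which make up a proportion $1/q$ of $G$. So $C(G)\ge q$. For $n\ge3$, we may choose $q$ with $n/2<q\le n$ and regard $G$ as a subgroup of $S_n$. Together with Theorem \ref{mainC}, this gives
$$\max\{C(G)\mid 1\ne G\le S_n,\ G\text{ soluble}\}=n^{1+o(1)}\qquad\text{as }n\to\infty.$$

The same group shows that the exponent in Theorem \ref{mainrho} is best possible. Take $k$ of characteristic $q$, and identify $k\Omega$ with the space of polynomials of degree less than $q$. The filtration by degree shows that every character of $\FF_q^*$ is a composition factor. If $V$ is a faithful one, then only the translations have eigenvalue $1$ on $V$, and so $\rho(G,V,1)=1/(q-1)$. No nontrivial element of a point stabiliser fixes a nonzero vector of $V$, so Frobenius reciprocity gives nothing here.

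Lastly, Corollary \ref{der} can be essentially sharp when the index of $M$ is exponential in $n$. Let $G=C_2\wr C_{3^j}$, of degree $n=2\cdot3^j$. As $2$ is a primitive root modulo $3^j$, the base group has an irreducible direct summand $V$ of dimension $n/3$ on which $C_{3^j}$ acts fixed-point-freely. So $G$ maps onto the primitive Frobenius group $V\rtimes C_{3^j}$. The corresponding maximal subgroup $M$ has index $2^{n/3}$, and
$$1-\frac{|\w M|}{|G|}=\frac2n\left(1-2^{-n/3}\right).$$
For this subgroup the Cameron--Cohen bound is $2^{-n/3}$, while Corollary \ref{der} gives the correct value up to a factor $n^{o(1)}$.

\begin{thebibliography}{99}

\bibitem{ALT} J. Anzanello, A. Lucchini and G. Tracey, \emph{The Chebotarev invariant for direct products of nonabelian finite simple groups}, arXiv preprint, 2024.

\bibitem{AG} M. Aschbacher and R. M. Guralnick, \emph{On abelian quotients of primitive groups}, Proc. Amer. Math. Soc. \textbf{107} (1989), 89--95.

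\bibitem{BDL} A. Bhowmick, Z. Dvir and S. Lovett, \emph{New bounds for matching vector families}, SIAM J. Comput. \textbf{43} (2014), 1654--1683.

\bibitem{CC} P. J. Cameron and A. M. Cohen, \emph{On the number of fixed point free elements in a permutation group}, Discrete Math. \textbf{106/107} (1992), 135--138.

\bibitem{DLperm} E. Detomi and A. Lucchini, \emph{Invariable generation of permutation groups}, Arch. Math. (Basel) \textbf{104} (2015), 301--309.

\bibitem{DLcop} E. Detomi and A. Lucchini, \emph{Invariable generation with elements of coprime prime-power orders}, J. Algebra \textbf{423} (2015), 683--701.

\bibitem{Dix67} J. D. Dixon, \emph{The Fitting subgroup of a linear solvable group}, J. Austral. Math. Soc. \textbf{7} (1967), 417--424.

\bibitem{Dix92} J. D. Dixon, \emph{Random sets which invariably generate the symmetric group}, Discrete Math. \textbf{105} (1992), 25--39.

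\bibitem{Gar} D. Garzoni, \emph{Derangements in non-Frobenius groups}, arXiv:2409.03305.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{KLS} W. M. Kantor, A. Lubotzky and A. Shalev, \emph{Invariable generation and the Chebotarev invariant of a finite group}, J. Algebra \textbf{348} (2011), 302--314.

\bibitem{KZ} E. Kowalski and D. Zywina, \emph{The Chebotarev invariant of a finite group}, Exp. Math. \textbf{21} (2012), 38--56.

\bibitem{Luc} A. Lucchini, \emph{The Chebotarev invariant of a finite group: a conjecture of Kowalski and Zywina}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4549--4562.

\bibitem{LM} A. Lucchini and M. Moscatiello, \emph{The expected number of elements to generate a finite group with $d$-generated Sylow subgroups}, arXiv:1707.07193.

\bibitem{LT} A. Lucchini and G. Tracey, \emph{An upper bound on the Chebotarev invariant of a finite group}, Israel J. Math. \textbf{219} (2017), 449--467.

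\bibitem{MW} O. Manz and T. R. Wolf, \emph{Representations of solvable groups}, London Math. Soc. Lecture Note Ser. 185, Cambridge University Press, 1993.

\bibitem{Pal} P. P. P\'alfy, \emph{A polynomial bound for the orders of primitive solvable groups}, J. Algebra \textbf{77} (1982), 127--137.

\bibitem{Tra} G. Tracey, \emph{Invariable generation of permutation and linear groups}, arXiv:1801.09928.

\bibitem{Wol} T. R. Wolf, \emph{Solvable and nilpotent subgroups of $GL(n,q^m)$}, Canad. J. Math. \textbf{34} (1982), 1097--1111.

\end{thebibliography}

\end{document}
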